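\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Uniqueness for the logarithmic diffusion equation]
{Uniqueness and non-uniqueness for the logarithmic diffusion equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge3$. We study positive solutions of $u_t=\Delta\log u$ in $\R^N\times(0,T)$ with bounded initial value $u_0$, imposing neither symmetry nor any condition at infinity on the solution. We prove that there is at most one solution if $u_0=O(|x|^{-2})$, if $u_0$ is radially symmetric and $o(|x|^{-1})$, or if $|x|^{\alpha}u_0\to A>0$ with $1<\alpha<2$ and $u_0$ is positive and continuous. The exponents $1$ and $2$ are both sharp. There are infinitely many solutions with initial value $(1+|x|^2)^{-\alpha/2}$ for every $0\le\alpha<1$, and with some non-radial initial value comparable to $(1+|x|)^{-\alpha}$ for every $0\le\alpha<2$.
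\end{abstract}

\maketitle

\section{Introduction}

The logarithmic diffusion equation
\begin{equation}\label{cp}
\begin{cases}
u_t=\Delta\log u,\quad u>0,&\mbox{in }\R^N\times(0,T),\\
u(x,0)=u_0(x)&\mbox{in }\R^N
\end{cases}
\end{equation}
is the case $m=0$ of $u_t=\operatorname{div}(u^{m-1}\nabla u)$. For $N=1$ it is a diffusive limit of two-velocity kinetic models \cite{LT}, and for $N=2$ it governs the conformal factor of a Ricci flow \cite{W}. Accounts of its theory can be found in the books of P.~Daskalopoulos and C.E.~Kenig \cite{DK} and J.L.~V\'azquez \cite{V2}.

Since the diffusivity $1/u$ blows up as $u\to0$, mass can be drawn off through infinity, and in low dimensions this destroys uniqueness. For $N=1$, A.~Rodr\'iguez and J.L.~V\'azquez \cite{RV} proved that every nontrivial initial value, even $u_0\equiv1$, has infinitely many solutions. For $N=2$, solutions of finite mass with different fluxes at infinity were constructed in \cite{DP1}, \cite{VER} and \cite{Hu1}. S.Y.~Hsu \cite{Hs} recovered uniqueness by prescribing the flux and the corresponding decay, and P.M.~Topping \cite{T} by requiring the metric to be complete for $t>0$.

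For $N\ge3$ integrable initial values have no solution at all \cite{V1}. Conditions for existence were found by P.~Daskalopoulos and M.~del Pino \cite{DP2} and K.M.~Hui \cite{Hu2}, the critical decay being $|x|^{-2}$. The uniqueness results known to us in these dimensions all restrict the class of solutions. They concern radially symmetric solutions \cite{DP2}, maximal solutions \cite{Hu2}, or solutions with a lower bound at infinity, as in the $L^1$-contraction principles of K.M.~Hui and S.~Kim \cite{HK1}, \cite{HK2}. On the other hand the examples of non-uniqueness obtained from $N=1,2$ by adding variables do not decay at infinity. This leaves open whether a decaying initial value determines the solution when $N\ge3$.

In this paper we will show that the answer depends on the rate of decay, and we will find the critical exponents. For $f\in L^\infty_{loc}(\R^N)$ let
\[
\Phi_f(r)=\int_0^r\frac1{\omega_Ns^{N-1}}\int_{|x|<s}f(x)\,dx\,ds,
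\]
where $\omega_N=|S^{N-1}|$. Our uniqueness results are as follows.

\begin{thm}\label{thm1}
Let $N\ge3$ and let $0\le u_0\in L^\infty(\R^N)$ satisfy
\begin{equation}\label{almost-radial}
|u_0(x)-u_0(y)|\le K(1+|x|)^{-2}\quad\mbox{whenever }|x|=|y|
\end{equation}
for some constant $K\ge0$, and
\begin{equation}\label{sublinear}
\liminf_{r\to\infty}\frac{\Phi_{u_0}(r)}r=0.
\end{equation}
Then for any $T>0$, \eqref{cp} has at most one solution.
\end{thm}

The hypotheses hold for every bounded $u_0$ with $0\le u_0\le C|x|^{-2}$, and for every bounded radially symmetric $u_0\ge0$ with $u_0=o(|x|^{-1})$. The next theorem allows larger non-radial perturbations.

\begin{thm}\label{thm2}
Let $N\ge3$ and $0<\rho\in C^2([0,\infty))$. Suppose that $(1+r)^p\rho(r)$ is nonincreasing for some $p>1$, that $r^2\rho(r)\to\infty$ as $r\to\infty$, and that
\[
(1+r)|\rho'|+(1+r)^2|\rho''|\le C\rho .
\]
If $u_0$ is positive and continuous and $u_0(x)/\rho(|x|)\to1$ as $|x|\to\infty$, then for any $T>0$, \eqref{cp} has exactly one solution.
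\end{thm}

One may take $\rho=A(1+r)^{-\alpha}$ with $1<\alpha<2$, or $\rho=A(1+r)^{-2}\log(e^2+r)$, which is the decay studied in \cite{HK2}. For $\alpha<1$ uniqueness fails, even when the initial value is radially symmetric.

\begin{thm}\label{thm3}
Let $N\ge3$, $0\le\alpha<1$ and $A>0$. If $u_0$ is positive and continuous and $u_0=A|x|^{-\alpha}+O(|x|^{-2})$ as $|x|\to\infty$, then for any $0<T<\infty$, \eqref{cp} has infinitely many solutions.
\end{thm}

Without approximate symmetry of $u_0$, the exponent $2$ cannot be lowered.

\begin{thm}\label{thm4}
Let $N\ge3$ and $0\le\alpha<2$. There exists $0<a\in C^\infty(S^{N-1})$ such that the conclusion of Theorem \ref{thm3} holds for every positive continuous $u_0$ satisfying
\begin{equation}\label{homog}
u_0(x)=a(x/|x|)\,|x|^{-\alpha}+O(|x|^{-2})\quad\mbox{as }|x|\to\infty .
\end{equation}
\end{thm}

Thus for $u_0=(1+|x|^2)^{-\alpha/2}$ the critical exponent for uniqueness is $1$, whereas the one for existence is $2$. We do not decide the borderline case $\alpha=1$.

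The proofs use the potential $W=\int_0^t\log(1/u)\,ds$. Time-integrated potentials were used to compare solutions by M.A.~Herrero and M.~Pierre \cite{HP}, by P.~Daskalopoulos and N.~Sesum \cite{DS}, and for \eqref{cp} in \cite{HK1}. We replace the lower bound on $u$ assumed in \cite{HK1} by two facts. The first, proved by Aleksandrov reflection, is that $W$ inherits the approximate symmetry of $u_0$ under \eqref{sublinear}. The second is that a radial subharmonic minorant of one time increment of $W$ is also a minorant of all later increments of the same length. The additional solutions in Theorems \ref{thm3} and \ref{thm4} are those for which a cone is emptied by a front arriving from infinity at $t=0$.

The paper is organized as follows. Section 2 contains the estimates for $W$. We will prove Theorem \ref{thm1} in section 3, Theorem \ref{thm2} in section 4, and Theorems \ref{thm3} and \ref{thm4} in section 5.

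We now fix the terminology. A solution of \eqref{cp} is a positive classical solution of the equation in $\R^N\times(0,T)$ such that $u(\cdot,t)\to u_0$ in $L^1_{loc}(\R^N)$ as $t\to0$. We write $r=|x|$ and $B_R=\{|x|<R\}$, and we identify functions of $r$ with radial functions on $\R^N$. The mean of $f$ over $\partial B_r$ is denoted by $f^\sharp(r)$. Laplacians of continuous functions are taken in the sense of distributions. If $F$ is continuous and $\Delta F=f\in L^\infty_{loc}$, then $F^\sharp=F(0)+\Phi_f$. From now on $N\ge3$. Since $\lambda u(x,t/\lambda)$ is a solution with initial value $\lambda u_0$, we may and will assume that $0\le u_0\le1$.

\section{Preliminary Estimates}

\begin{lem}\label{lem-comp}
Let $u_1$ be a positive classical subsolution and $u_2$ a positive classical supersolution of $u_t=\Delta\log u$ in $\R^N\times(0,T)$. Suppose that $u_2\ge c(1+|x|)^{-1}$ for some $c>0$ and that $(u_1-u_2)_+\to0$ in $L^1_{loc}$ as $t\to0$. Then $u_1\le u_2$.
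\end{lem}

\begin{proof}
We use the argument of \cite{HP} (cf. Lemma 2.1 of \cite{HK1}). Choose $m\in(0,1)$ with $d:=m-2+N(1-m)<0$. For $R>1$ let $\eta_R$ be a standard cut-off function supported in $B_{2R}$ and equal to $1$ on $B_R$. Then $\zeta=\eta_R^{2/(1-m)}$ satisfies $|\Delta\zeta|\le CR^{-2}\zeta^m$. Let $y(t)=\int(u_1-u_2)_+\zeta\,dx$. By the Kato inequality \cite{K}, the bound $\log(1+z)\le z^m/m$ for $z\ge0$, and the H\"older inequality,
\[
y'\le\int\Big(\log\frac{u_1}{u_2}\Big)_+|\Delta\zeta|\,dx
\le CR^{m-2}\int\big((u_1-u_2)_+\zeta\big)^m\,dx\le CR^dy^m .
\]
Hence $y(t)^{1-m}\le CtR^d$, and it remains to let $R\to\infty$.
\end{proof}

Comparison with constants shows that every solution satisfies $u\le1$, and that there is no solution when $u_0=0$ a.e.

We recall the construction of the maximal solution (cf. \cite{Hu2}). By the theory of uniformly parabolic equations \cite{LSU}, for $\varepsilon>0$ there is a global solution $u_\varepsilon$ with initial value $u_0+\varepsilon$ and $\varepsilon\le u_\varepsilon\le1+\varepsilon$. By Lemma \ref{lem-comp}, $u_\varepsilon$ decreases to a limit $\ov u$ as $\varepsilon\searrow0$. The same lemma gives $u_\varepsilon(x,t)\le\lambda u_\varepsilon(x,t/\lambda)$ for $\lambda>1$, which is the scaling argument of \cite{BC}. If $u$ is any solution of \eqref{cp}, then $u\le\ov u\le u_\varepsilon$. By interior regularity $\ov u$ is then also a solution of \eqref{cp}, and
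\begin{equation}\label{AB}
u\le\ov u\le1,\qquad \ov u(x,t)/t\ \mbox{ is nonincreasing in }t.
\end{equation}

\begin{lem}\label{lem-max}
Let $\Omega$ be bounded and open and $F\in C(\ov\Omega\times[t_1,t_2])$. Suppose there are continuous functions $f$ and $b>0$ on $\Omega\times(t_1,t_2]$ such that for $t_1<s<t\le t_2$,
\[
F(\cdot,t)-F(\cdot,s)\le\int_s^tf(\cdot,\tau)\,d\tau
\quad\mbox{and}\quad\Delta F(\cdot,t)\ge(bf)(\cdot,t)\quad\mbox{in }\Omega .
\]
Then $F$ attains its maximum on the parabolic boundary. This applies in particular if $F_t=\log(u_2/u_1)$ and $\Delta F\ge u_2-u_1$ for some positive continuous functions $u_1,u_2$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. If $F-\varepsilon t$ attains its maximum at $(x,t)\in\Omega\times(t_1,t_2]$, then $f(x,t)\ge\varepsilon$. Hence $\Delta F(\cdot,t)$ is bounded below by a positive constant near $x$, which is impossible at a maximum. Letting $\varepsilon\to0$ gives the first statement. For the second take $b=\int_0^1u_1^{1-\theta}u_2^\theta\,d\theta$.
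\end{proof}

For a solution $u$ of \eqref{cp} we define
\[
W(x,t)=\int_0^t\log\frac1{u(x,s)}\,ds .
\]
It is nonnegative and nondecreasing in $t$. As nothing has been assumed about $\log u$ near $t=0$, we first have to show that it is finite.

\begin{lem}\label{lem-W}
The function $W$ is continuous on $\R^N\times[0,T)$ and $\Delta W=u_0-u$. In particular
\begin{equation}\label{mean}
W^\sharp(r,t)+\Phi_{u(\cdot,t)}(r)=W(0,t)+\Phi_{u_0}(r).
\end{equation}
\end{lem}

\begin{proof}
For $0<s\le t<T$ let $D_{s,t}=\int_s^t\log(1/u)\,d\tau\ge0$. Then $\Delta D_{s,t}=u(\cdot,s)-u(\cdot,t)$. Let $R$ be any radius with $\int_{B_R}u_0>0$. For $s\ge0$ let $G_s$ solve
\[
-\Delta G_s=u(\cdot,s)-c\ \mbox{ in }B_R,\qquad G_s=0\ \mbox{ on }\partial B_R,
\]
and let $\delta_s=\max G_s=G_s(x_s)$. We fix $c\in(0,1)$ so small that $\delta_0>0$. Since $u\le1$, we have $u(\cdot,s)\to u_0$ in $L^N_{loc}$, and so $\delta_s\to\delta_0$ as $s\to0$.

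Suppose that $D_{s,t}\le\delta_s$ on $\ov B_R$. For $s\le\tau\le t$ let
\[
F=D_{s,\tau}-(\delta_s-G_s)-(\tau-s)\log(1/c).
\]
Then $F_\tau=\log(c/u)$, $\Delta F=c-u$, and $F\le0$ on the parabolic boundary. By Lemma \ref{lem-max}, $D_{s,t}(x_s)\le t\log(1/c)$. The Harnack inequality for the Poisson equation \cite{GT} now gives
\begin{equation}\label{small}
\max_{\ov B_R}D_{s,t}\le C_R\Big(t\log\frac1c+\sup_{0<\tau<t}\|u(\cdot,\tau)-u(\cdot,t)\|_{L^N(B_{4R})}\Big)=:\varepsilon(t),
\end{equation}
where $\varepsilon(t)\to0$ as $t\to0$.

For all small $s\le t$ we have $\varepsilon(t)<\delta_0/2<\delta_s$. The continuous function $t\mapsto\max_{\ov B_R}D_{s,t}$ vanishes at $t=s$, and by the above it cannot take the value $\delta_0/2$ while $t$ is small. So \eqref{small} holds for all small $s\le t$. Letting $s\to0$ we get $W(\cdot,t)\le\varepsilon(t)$ on $B_R$. Hence $D_{s,t}\to W(\cdot,t)$ locally uniformly as $s\to0$, which proves the lemma.
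\end{proof}

\begin{lem}\label{lem-osc}
Let $u$ be a solution of \eqref{cp}. Assume \eqref{sublinear} and
\[
|u_0(x)-u_0(y)|\le K(1+r)^{-2}+\mu(r)\quad\mbox{whenever }|x|=|y|=r,
\]
where $\mu\ge0$ is continuous, nonincreasing and integrable on $[0,\infty)$. Let $\beta(r)=\int_0^r\int_s^\infty\mu(\sigma)\,d\sigma\,ds$. Then
\[
\osc_{\partial B_r}W(\cdot,t)\le K+\beta(r)\qquad\forall r>0,\ 0<t<T.
\]
\end{lem}

\begin{proof}
Let $x^*=(-x_1,x_2,\dots,x_N)$. As the coordinate axes are arbitrary, it suffices to bound $W(x,t)-W(x^*,t)$ from above for $x_1\ge0$. On this half space let
\[
z=\frac{x_1+1}{|x+e_1|}\in(0,1],\qquad E(x)=\frac K2(3z-z^2)+\beta(x_1).
\]
Then $0\le E\le K+\beta(r)$ and
\[
-\Delta E=\frac K2\cdot\frac{2(1-z^2)+(N-1)z(3-2z)}{|x+e_1|^2}+\mu(x_1)\ge\frac K{(1+r)^2}+\mu(r).
\]
Fix $t$. Let $H_R$ be the harmonic function in $B_R$ with the continuous boundary values
\[
\operatorname{sign}(x_1)\max_{0\le s\le t}|W(x,s)-W(x^*,s)|.
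\]
It is odd in $x_1$ and nonnegative for $x_1\ge0$. Its boundary values are at most $W(x,t)+W(x^*,t)$ in modulus. Since $H_R(0)=0$, the Poisson formula and \eqref{mean} give
\begin{equation}\label{HR}
|H_R(x)|\le\frac{C|x|}R\big(W(0,t)+\Phi_{u_0}(R)\big)\qquad\forall|x|\le R/2.
\end{equation}
In $(B_R\cap\{x_1>0\})\times(0,t]$ the function $F(x,s)=W(x,s)-W(x^*,s)-E-H_R$ satisfies
\[
F_s=\log\frac{u(x^*,s)}{u(x,s)},\qquad\Delta F\ge u(x^*,s)-u(x,s),
\]
and $F\le0$ on the parabolic boundary. Hence $F\le0$ by Lemma \ref{lem-max}. By \eqref{sublinear} and \eqref{HR}, $H_R\to0$ along a sequence $R\to\infty$. Thus $W(x,t)-W(x^*,t)\le E(x)$.
\end{proof}

The next lemma depends on the existence of bounded nonconstant subharmonic functions, and hence on $N\ge3$.

\begin{lem}\label{lem-add}
Let $u$ be a solution of \eqref{cp}, $0\le t_0<T_1<T$, and $s=(T_1-t_0)/n$ for an integer $n\ge2$. Suppose there are radii $r_j\to\infty$ such that
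\begin{equation}\label{large}
\min\{W(x,t+s)-W(x,t):\ |x|=r_j,\ 0\le t\le T_1-s\}\to\infty .
\end{equation}
If $q\in C^2(\R^N)$ is radial and subharmonic and $q\le W(\cdot,t_0+s)-W(\cdot,t_0)$, then
\[
nq\le W(\cdot,T_1)\quad\mbox{in }\R^N.
\]
\end{lem}

\begin{proof}
For $R>0$ let $q_R=q$ in $B_R$ and
\[
q_R(r)=q(R)+\frac{Rq'(R)}{N-2}\big(1-(R/r)^{N-2}\big)\qquad\forall r\ge R.
\]
This function is $C^1$, bounded and subharmonic. Since $r^{N-1}q'(r)$ is nondecreasing, $q_R\le q$. For $t_0\le t\le T_1-s$ let $F=q_R-W(\cdot,t+s)+W(\cdot,t)$. Then
\[
F_t=\log\frac{u(\cdot,t+s)}{u(\cdot,t)},\qquad\Delta F\ge u(\cdot,t+s)-u(\cdot,t).
\]
Moreover $F\le0$ at $t=t_0$, and by \eqref{large} also on $\partial B_{r_j}$ for large $j$. By Lemma \ref{lem-max}, $F\le0$ everywhere. Letting $R\to\infty$,
\[
q\le W(\cdot,t+s)-W(\cdot,t)\qquad\forall t_0\le t\le T_1-s.
\]
Summing over $t=t_0+is$, $0\le i\le n-1$, gives the result.
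\end{proof}

In sections 3 and 4 we denote by $\ov W$ the potential of $\ov u$ and set $w=W-\ov W$. Then
\begin{equation}\label{w}
w\ge0,\qquad w_t=\log(\ov u/u)\ge0,\qquad\Delta w=\ov u-u\ge0 .
\end{equation}
In particular $w(\cdot,t)$ is smooth, and $w(\cdot,t)\equiv0$ if and only if $u=\ov u$ up to time $t$.

\section{The almost radial case}

In this section we will prove Theorem \ref{thm1}. We first list the properties of $u$ and $\ov u$ that will be used.

\begin{lem}\label{lem-abc}
Let $u_0$ be as in Theorem \ref{thm1} and let $u$ be a solution of \eqref{cp}. Then the following hold.
\begin{enumerate}
\item[(a)] The oscillations of $W(\cdot,t)$ and $\ov W(\cdot,t)$ on $\partial B_r$ are bounded by a constant $C_0$ independent of $r$ and $t$.
\item[(b)] There is a bounded continuous function $Z\ge0$ with $\Delta Z=u_0-u_0^\sharp$.
\item[(c)] For any $0<s<T_1<T$ there are radii $r_j\to\infty$ such that \eqref{large} holds.
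\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma \ref{lem-osc} with $\mu=0$.

For (b) let $f=u_0-u_0^\sharp$. Then $f^\sharp=0$ and $|f|\le K(1+r)^{-2}$. Put
\[
k(x,y)=\frac{\max(|x|,|y|)^{2-N}-|x-y|^{2-N}}{(N-2)\omega_N}.
\]
We have $|k|\le C|y||x|^{1-N}$ for $|y|\le|x|/2$, $|k|\le C|x||y|^{1-N}$ for $|y|\ge2|x|$, and $|k|\le C|x-y|^{2-N}$ otherwise. Hence the functions $Z_n=\int_{B_n}k(\cdot,y)f(y)\,dy$ are uniformly bounded and converge locally uniformly. Since $f^\sharp=0$, the first term of $k$ does not contribute to $Z_n$, and so $\Delta Z_n=f\one_{B_n}$. We take for $Z$ the limit plus a large constant.

For (c) let $J(r)=\int_0^{T_1}u^\sharp(r,t)\,dt$. By \eqref{mean}, $\Phi_J\le T_1(W(0,T_1)+\Phi_{u_0})$. If $\liminf_{r\to\infty}J(r)$ were positive, $\Phi_J$ would grow quadratically, contrary to \eqref{sublinear}. So $J(r_j)\to0$ for some $r_j\to\infty$. By (a) and the Jensen inequality,
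\[
W(x,t+s)-W(x,t)\ge s\log\frac s{J(r_j)}-2C_0\qquad\forall|x|=r_j,\ 0\le t\le T_1-s,
\]
which proves (c).
\end{proof}

\begin{lem}\label{lem-short}
Let $u$, $\ov u$ be two solutions of \eqref{cp} which satisfy \eqref{AB} and (a), (b), (c). Then $u=\ov u$ for $0<t<T/16$.
\end{lem}

\begin{proof}
Fix $T_1<T$ and write $\tau=T_1/16$ and $\Phi=\Phi_{u_0}$. By (a) and \eqref{mean},
\begin{equation}\label{WPhi}
\ov W(\cdot,T_1)\le W(\cdot,T_1)\le\Phi+C.
\end{equation}
Since $\Phi$ is nondecreasing, (c) implies that $\Phi(r)\to\infty$. By \eqref{w} and (a), the function $q=w^\sharp(\cdot,\tau)-2C_0$ is radial and subharmonic, and $q\le w(\cdot,\tau)\le W(\cdot,\tau)$. Lemma \ref{lem-add} with $t_0=0$ and $n=16$ gives $16q\le\Phi+C$. Hence
\begin{equation}\label{start}
w(\cdot,\tau)\le\tfrac1{16}\Phi+C.
\end{equation}

We claim that there is a constant $C_1$ such that, for every $\theta\in(0,1/4]$,
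\begin{equation}\label{improve}
\sup_{\R^N}\big(w(\cdot,\tau)-\theta\Phi\big)<\infty
\quad\Longrightarrow\quad w(\cdot,\tau)\le\tfrac\theta2\Phi+C_1\theta .
\end{equation}
To prove this let $\lambda=2\theta$ and
\[
v(x,t)=(1-\lambda)\,\ov u\Big(x,\frac t{1-\lambda}\Big),\qquad
P(x,t)=(1-\lambda)\ov W\Big(x,\frac t{1-\lambda}\Big)+t\log\frac1{1-\lambda}
\]
for $t\le\tau$. Then $P_t=\log(1/v)$ and $\Delta P=(1-\lambda)u_0-v$. By \eqref{AB}, $v\le\ov u$, and so $P\ge\ov W$.

Let $\Phi^R=\Phi_{u_0\one_{\{r>R\}}}$. Then $\Phi^R\ge0$, $\Phi^R=0$ on $B_R$, and $\Phi-\Phi^R$ is bounded because $N\ge3$. Also $\Delta(\Phi^R+Z)=u_0-u_0^\sharp\one_{B_R}\le u_0$. Therefore
\[
F=W-P-\lambda(\Phi^R+Z)
\]
satisfies $F_t=\log(v/u)$, $\Delta F\ge v-u$ and $F(\cdot,0)\le0$. For $t\le\tau$ we have $F\le w(\cdot,\tau)-2\theta\Phi^R$, which is negative for large $r$ by the hypothesis of \eqref{improve}. Lemma \ref{lem-max} gives $F\le0$. Letting $R\to\infty$,
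\begin{equation}\label{wP}
w(\cdot,\tau)\le P(\cdot,\tau)-\ov W(\cdot,\tau)+\lambda Z
\le2\lambda\tau\Big(1+\sup_{\tau\le t\le2\tau}\log\frac1{\ov u(\cdot,t)}\Big)+\lambda Z .
\end{equation}
By \eqref{AB}, $\ov u(\cdot,t)\ge\ov u(\cdot,t')/16$ for $t\in[\tau,2\tau]$ and $t'\in[T_1/2,T_1]$. Taking logarithms, averaging in $t'$ and using \eqref{WPhi},
\[
\log\frac1{\ov u(\cdot,t)}\le\log16+\frac2{T_1}(\Phi+C)\qquad\forall\tau\le t\le2\tau.
\]
Since $4\lambda\tau/T_1=\theta/2$, substituting this in \eqref{wP} proves \eqref{improve}.

By \eqref{start} we may apply \eqref{improve} successively with $\theta=2^{-k}$, $k\ge4$. Letting $k\to\infty$ we obtain $w(\cdot,\tau)\equiv0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $u$ be a solution and $t_0=\sup\{t\in[0,T):w(\cdot,t)\equiv0\}$. Suppose $t_0<T$. The translates $u(x,t_0+t)$ and $\ov u(x,t_0+t)$ have the same initial value and satisfy \eqref{AB}. By Lemma \ref{lem-abc} they satisfy (c), they satisfy (a) with the constant $2C_0$, and they satisfy (b) with the function $Z-W(\cdot,t_0)+W^\sharp(\cdot,t_0)+C_0$. By Lemma \ref{lem-short} they agree for a positive time, contrary to the definition of $t_0$. Hence $u=\ov u$, and $\ov u$ depends only on $u_0$.
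\end{proof}

\section{The asymptotically radial case}

In this section $u_0$ and $\rho$ are as in Theorem \ref{thm2}, and we may assume $T<\infty$. The oscillation of $W$ on spheres need no longer be bounded. We make up for this with a pointwise lower bound for the maximal solution.

\begin{lem}\label{lem-lower}
The function $\ov u$ is a solution of \eqref{cp}, and $\ov u\ge c_1\rho$ in $\R^N\times(0,T)$ for some $c_1>0$. Every solution $u$ satisfies $u\le C(1+r^2)^{-1/2}$.
\end{lem}

\begin{proof}
Choose $c>0$ with $u_0\ge2c\rho$. For $k\ge1$ let $\rho_k(x)=\rho(\sqrt{k+r^2})$. The assumptions on $\rho$ give $c(k)\rho\le\rho_k\le\rho$ for some $c(k)>0$, and $|\Delta\log\rho_k|\le C/(k+r^2)$ with $C$ independent of $k$. Since $r^2\rho\to\infty$, we have $\Delta\log\rho_k\ge-c\rho_k/T$ for large $k$. Then $c(2-t/T)\rho_k$ is a subsolution, and by Lemma \ref{lem-comp}, $u_\varepsilon\ge c\rho_k$ for $t<T$. By the estimates of \cite{LSU} in the interior and up to $t=0$, the limit $\ov u$ is a solution with the stated lower bound.

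Since $\log(1+r^2)$ is subharmonic, $C(1+r^2)^{-1/2}$ is a supersolution. It lies above $u_0$ for large $C$, so Lemma \ref{lem-comp} gives the upper bound.
\end{proof}

The upper bound shows that \eqref{large} holds for every sequence $r_j\to\infty$. Since $\Phi_{u_0}\le C\Phi_\rho$, it also shows, by \eqref{mean}, that $\Phi_\rho(r)\to\infty$.

\begin{lem}\label{lem-gap}
Let $u$ be a solution and $0<t_1<T$. If $w(\cdot,t_1)\not\equiv0$, then there is a constant $C(t_1)$ such that
\[
w(\cdot,t_1)\ge\frac{c_1}8\Phi_\rho-C(t_1)\quad\mbox{in }\R^N.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{maxw}
\max_{\partial B_r}w(\cdot,t_1)>\frac{c_1}4\Phi_\rho(r)\quad\mbox{for all large }r.
\end{equation}
For $0<\theta<1$ and $R\ge0$ let
\[
F_{\theta,R}=w-\theta c_1\Phi_{\rho\one_{\{r>R\}}}-t\log\frac1{1-\theta}.
\]
By \eqref{w} and Lemma \ref{lem-lower},
\[
\partial_tF_{\theta,R}=\log\frac{(1-\theta)\ov u}u,\qquad\Delta F_{\theta,R}\ge(1-\theta)\ov u-u,\qquad F_{\theta,R}(\cdot,0)\le0 .
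\]
Suppose that \eqref{maxw} fails along $r_j\to\infty$. Since $w_t\ge0$, for each $R$ we have $F_{1/2,R}\le0$ on $\partial B_{r_j}\times[0,t_1]$ for large $j$. By Lemma \ref{lem-max}, $F_{1/2,R}\le0$ for $t\le t_1$. Letting $R\to\infty$ we find that $w$ is bounded for $t\le t_1$. Lemma \ref{lem-max} then gives $F_{\theta,0}\le0$ for $t\le t_1$ and every $\theta$. Letting $\theta\to0$ we get $w(\cdot,t_1)\equiv0$, a contradiction. This proves \eqref{maxw}.

Since $u_0=O(r^{-p})$ with $p>1$, \eqref{sublinear} holds. For any $\varepsilon>0$, Lemma \ref{lem-osc} applies to $u$ and $\ov u$ with $\mu=\varepsilon\rho$ and some $K=K(\varepsilon)$. The monotonicity of $(1+r)^p\rho$ gives
\[
\int_s^\infty\rho(\sigma)\,d\sigma\le\frac{(1+s)\rho(s)}{p-1},\qquad\Phi_\rho'(s)\ge\frac{s\rho(s)}N,
\]
so that $\beta\le C\varepsilon(1+\Phi_\rho)$. Hence $\osc_{\partial B_r}w(\cdot,t_1)=o(\Phi_\rho(r))$. Together with \eqref{maxw} this proves the lemma.
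\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Existence is part of Lemma \ref{lem-lower}. Let $u$ be any solution, and suppose that $t_0=\sup\{t\in[0,T):w(\cdot,t)\equiv0\}$ is less than $T$. Fix $T_1\in(t_0,T)$, and for $n\ge2$ let $s=(T_1-t_0)/n$. By Lemma \ref{lem-gap},
\[
W(\cdot,t_0+s)-W(\cdot,t_0)\ge w(\cdot,t_0+s)\ge\frac{c_1}8\Phi_\rho-C_n .
\]
By Lemma \ref{lem-add} and \eqref{mean},
\[
n\Big(\frac{c_1}8\Phi_\rho(r)-C_n\Big)\le W^\sharp(r,T_1)\le W(0,T_1)+C\Phi_\rho(r),
\]
with $C$ independent of $n$. Dividing by $\Phi_\rho(r)$ and letting $r\to\infty$ gives $nc_1\le8C$ for all $n$, which is absurd. Hence $u=\ov u$.
\end{proof}

\section{Non-uniqueness}

In this section we will prove Theorems \ref{thm3} and \ref{thm4} together. Let $0\le\alpha<2$ and $\kappa=2-\alpha$. Functions on $S^{N-1}$ are extended to be homogeneous of degree zero. We write $L_p=\Delta_{S^{N-1}}+p(p+N-2)$, so that $\Delta(r^pf)=r^{p-2}L_pf$.

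Let $\vartheta$ be the polar angle. For a cap $\Sigma=\{\vartheta<\vartheta_0\}$ with $0<\vartheta_0<\pi$, let $\lambda_1$ be its first Dirichlet eigenvalue and $\varphi\ge0$ a first eigenfunction, extended by zero. We call a positive function $a\in C^\infty(S^{N-1})$ \emph{admissible} if there are a cap $\Sigma$, a function $g\in C^{1,1}(S^{N-1})$ and constants $c,C>0$ such that
\begin{equation}\label{adm}
L_\kappa g=a\one_\Sigma\ \mbox{ a.e.},\qquad c\varphi^2\le g\le C\varphi\quad\mbox{on }S^{N-1}.
\end{equation}
Positive multiples of admissible functions are admissible, so the normalization $u_0\le1$ is harmless.

\begin{lem}\label{lem-adm}
An admissible function exists for every $\kappa\in(0,2]$. If $\kappa>1$, then positive constants are admissible.
\end{lem}

\begin{proof}
Let $\Lambda=\kappa(\kappa+N-2)$. Since a point has zero capacity in $S^{N-1}$, $\lambda_1\to0$ as $\vartheta_0\to\pi$. Choose $\Sigma$ with $2\lambda_1<\Lambda$ and let $g=\varphi^2$. In $\Sigma$,
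\[
L_\kappa g=2|\nabla\varphi|^2+(\Lambda-2\lambda_1)\varphi^2 .
\]
By the Hopf lemma the right side is positive on $\ov\Sigma$. Any smooth positive extension of it to $S^{N-1}$ is admissible.

Now let $\kappa>1$, so that $\Lambda>N-1$. Let $Y$ be the regular solution of
\[
Y''+(N-2)\cot\vartheta\,Y'+\Lambda Y=0\ \mbox{ in }(0,\pi),\qquad Y(0)=1,\quad Y'(0)=0 .
\]
Then $y=-Y'$ is positive for small $\vartheta>0$. Differentiating the equation gives
\[
\big(\sin^N\vartheta\,(y/\sin\vartheta)'\big)'=-(\Lambda-N+1)\,y\sin^{N-1}\vartheta .
\]
If $y>0$ on all of $(0,\pi)$, then $(y/\sin\vartheta)'\le-c\sin^{-N}\vartheta$ on $[\pi/2,\pi)$ for some $c>0$, which forces $y$ to become negative. So $y$ has a first zero $\vartheta_0\in(0,\pi)$, and there $\Lambda Y(\vartheta_0)=y'(\vartheta_0)<0$. Let
\[
g=\frac1\Lambda\Big(1-\frac Y{Y(\vartheta_0)}\Big)\ \mbox{ for }\vartheta<\vartheta_0,\qquad g=0\ \mbox{ otherwise}.
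\]
Then $g>0$ and $L_\kappa g=1$ in $\Sigma$, while $g(\vartheta_0)=g'(\vartheta_0)=0$ and $g''(\vartheta_0-)=1$. Hence \eqref{adm} holds with $a=1$.
\end{proof}

From now on we fix an admissible function $a$. Define $\gamma>0$ by $\gamma(\gamma+N-2)=\lambda_1$. Multiplying \eqref{adm} by $\varphi$ and integrating gives $(\Lambda-\lambda_1)\int g\varphi=\int a\varphi>0$, so $\gamma<\kappa$. Let $\Gamma$ be the open cone over $\Sigma$ and
\[
U=r^{-\alpha}a,\qquad G=r^\kappa g,\qquad h=r^\gamma\varphi .
\]
Then $\Delta G=U\one_\Gamma$ for $x\neq0$, and $h$ is harmonic in $\Gamma$.

Fix $\nu$ with $\max(0,2\gamma-\kappa)<\nu<\gamma$. Since $\nu(\nu+N-2)<\lambda_1$, the problem $L_\nu\chi=-1$ in $\Sigma$, $\chi=1$ on $\partial\Sigma$, has a solution $\chi\ge1$. We extend it to a smooth positive function on $S^{N-1}$.

The next lemma detaches $G$ from the origin while lowering it by no more than a multiple of $h$. Perturbing a cone along its first eigenfunction is a device familiar from the work of R.~Hardt and L.~Simon \cite{HS} on minimal cones.

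\begin{lem}\label{lem-psi}
There are a continuous function $\psi\ge0$ on $\R^N$ and positive constants $r_0,\sigma,C$ such that $\psi=0$ in $B_{r_0}$ and
\[
\psi\ge G-Ch,\qquad\Delta\psi\le(U-\sigma r^{-2})\one_{\{r>r_0\}}\quad\mbox{in }\R^N.
\]
\end{lem}

\begin{proof}
We glue two functions depending on a small parameter $\varepsilon>0$. For $r\ge1$ let
\[
\psi_1=G-\varepsilon(r^\gamma-1)\varphi+\varepsilon^{3/2}r^\nu\chi .
\]
By \eqref{adm},
\[
G-\varepsilon h\ge cr^\kappa\varphi^2-\varepsilon r^\gamma\varphi\ge-\frac{\varepsilon^2}{4c}r^{2\gamma-\kappa},
\]
so $\psi_1\ge0$ for small $\varepsilon$. In $\{r>1\}$ the function $(r^\gamma-1)\varphi$ is continuous and nonnegative, vanishes outside $\Gamma$, and has Laplacian $\lambda_1r^{-2}\varphi\ge0$ in $\Gamma$. It is therefore subharmonic there. Since $0<\nu<\kappa$, for small $\varepsilon$ we get
\begin{equation}\label{psi1}
\Delta\psi_1\le U\one_\Gamma+\varepsilon^{3/2}r^{\nu-2}L_\nu\chi\le U-\varepsilon^{3/2}r^{-2}\quad\mbox{in }\{r>1\}.
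\end{equation}

Choose $c_2>0$ with $2^{\kappa+1}c_2\,g\le(2^\gamma-1)\varphi$, and $C_2>2^\nu\max\chi$. For $\delta\in(0,1)$ let
\[
z=c_2\varepsilon r^{-\delta},\qquad\eta=(1-z)_+^2,\qquad\psi_2=\eta G+C_2\varepsilon^{3/2}(r-1)_+^2 .
\]
Then $\psi_2\ge0$ is locally $C^{1,1}$, and it vanishes for $r\le r_0:=(c_2\varepsilon)^{1/\delta}<1$. Let dots denote derivatives in $\log r$. For $r>r_0$ we have $\eta\le1-z$ and $|\dot\eta|+|\ddot\eta|\le4\delta z$. We fix $\delta$ small, independently of $\varepsilon$, so that
\[
\Delta(\eta G)=r^{-\alpha}\Big(\eta a\one_\Sigma+g\big(\ddot\eta+(2\kappa+N-2)\dot\eta\big)\Big)\le U-\tfrac12(\min a)\,zr^{-\alpha}
\]
for $r>r_0$. Since $zr^{-\alpha}\ge c_2\varepsilon/8$ for $r\le2$, there is $c_3>0$ such that for small $\varepsilon$,
\begin{equation}\label{psi2}
\Delta\psi_2\le(U-c_3\varepsilon)\one_{\{r>r_0\}}\quad\mbox{in }B_2 .
\end{equation}

On $\partial B_1$ we have $\psi_2\le G<\psi_1$. On $\partial B_2$ we have $1-\eta\le2c_2\varepsilon$, and so $\psi_2>\psi_1$ by the choice of $c_2$ and $C_2$. Define
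\[
\psi=\psi_2\ \mbox{ for }r\le1,\qquad\psi=\min(\psi_1,\psi_2)\ \mbox{ for }1\le r\le2,\qquad\psi=\psi_1\ \mbox{ for }r\ge2 .
\]
Then $\psi=\psi_2$ near $\partial B_1$ and $\psi=\psi_1$ near $\partial B_2$. The minimum of two supersolutions of a Poisson equation is a supersolution. Hence \eqref{psi1} and \eqref{psi2} give the bound for $\Delta\psi$ with $\sigma=\min(\varepsilon^{3/2},c_3\varepsilon r_0^2)$. Finally $\psi\ge G-\varepsilon h$ for $r\ge2$, and $G\le Ch$ for $r\le2$ by \eqref{adm}.
\end{proof}

\begin{lem}\label{lem-S}
Let $u_0$ be positive and continuous and satisfy \eqref{homog}, and let $T<\infty$. There are constants $k,M_0\ge1$ with the following property, where $V=2\log(k+r^2)$. For every $M\ge M_0$ there exists $S\in C(\R^N\times[0,T])$ such that
\begin{enumerate}
\item[(i)] $S-tV$ is nonnegative and nondecreasing in $t$;
\item[(ii)] $S=tV$ on $B_{r_0M}\times[0,T]$, and on any given ball for all small $t$;
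\item[(iii)] $\Delta S+2e^{-V/2}\le u_0$;
\item[(iv)] $S\ge G-C_Mt^{-1/2}h$ for some constant $C_M$.
\end{enumerate}
\end{lem}

\begin{proof}
There is $K>0$ with $|u_0-U|\le Kr^{-2}$ for all $x\ne0$. Since $u_0>0$ and $r^2u_0\to\infty$, we can choose $k$ so large that
\[
m(x):=\frac{4NT+2}{k+r^2}\le u_0(x)\quad\mbox{in }\R^N.
\]
Note that $t\Delta V+2e^{-V/2}\le m$ for $0\le t\le T$. Choose $M_0$ with $\sigma M_0^\kappa\ge K+4NT+2$. By Lemma \ref{lem-psi}, for $X\ge M_0$ the function $\psi_X(x)=X^\kappa\psi(x/X)$ vanishes in $B_{r_0X}$ and satisfies
\[
\psi_X\ge G-CX^{\kappa-\gamma}h,\qquad\Delta\psi_X\le(U-\sigma X^\kappa r^{-2})\one_{\{r>r_0X\}}\le u_0-m .
\]
Let $X(t)=M(T/t)^{1/(2\kappa-2\gamma)}$. Define $S(\cdot,0)=0$ and
\[
S(x,t)=tV(x)+\min_{M\le X\le X(t)}\psi_X(x)\qquad\forall0<t\le T.
\]
The minimum is continuous, is nondecreasing in $t$, and vanishes on $B_{r_0X(t)}$. This gives the continuity of $S$, (i) and (ii). A continuous infimum of supersolutions of a Poisson equation is a supersolution, which gives (iii). The lower bound for $\psi_X$ gives (iv).
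\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm3} and \ref{thm4}}]
By Lemma \ref{lem-adm} it suffices to treat \eqref{homog} with $a$ admissible. Let $M\ge M_0$, let $S$ be as in Lemma \ref{lem-S}, and let $\widetilde S=t^{-1}\int_0^tS\,ds$. By (i) and (ii), $\widetilde S_t=(S-\widetilde S)/t$ is nonnegative and continuous on $\R^N\times[0,T]$. For $n\ge2$ let $u_n$ solve
\[
\begin{cases}
u_t=\Delta\log u&\mbox{in }B_n\times(0,T],\\
u=\exp(-\widetilde S_t)&\mbox{on }\partial B_n\times(0,T],\\
u(\cdot,0)=u_0&\mbox{in }B_n .
\end{cases}
\]
The data lie between a positive constant and $1$. By \cite{LSU} a solution exists, obeys the same bounds, is smooth in the interior, and is continuous up to the boundary except possibly on $\partial B_n\times\{0\}$. Let $v=\log(1/u_n)\ge0$ and $W_n=\int_0^tv\,ds$. Then $\Delta W_n=u_0-u_n$ in $B_n$ and $W_n=\widetilde S$ on $\partial B_n$.

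\smallskip
\noindent\textbf{Step 1}: a lower bound for $u_n$. We claim that
\begin{equation}\label{key}
Q:=tv+W_n-S\le0\quad\mbox{in }B_n\times(0,T].
\end{equation}
Such combinations of a potential and its time derivative are standard for the K\"ahler--Ricci flow (cf. \cite{TZ}). The function $Q$ is continuous on $\ov B_n\times[0,T]$ and vanishes on the parabolic boundary. Let $f=tv_t+2v-V$. By (i), $Q(\cdot,t)-Q(\cdot,s)\le\int_s^tf\,d\tau$. Since $\Delta v=u_nv_t$, (iii) gives
\[
\Delta Q\ge tu_nv_t-u_n+2e^{-V/2}=u_nf+e^{-V/2}\big(2-(1+2y)e^{-y}\big),
\]
where $y=v-V/2$. As $1+2y\le2e^y$, we have $\Delta Q\ge u_nf$. Lemma \ref{lem-max} now gives \eqref{key}.

By \eqref{key}, $e^{-S/t}\le u_n\le1$, and by (ii), $S/t$ is bounded on $B_R\times(0,T]$ for every $R$. So the equation for $u_n$ is uniformly parabolic on these sets, with constants independent of $n>R$. By \cite{LSU} a subsequence converges locally uniformly in $\R^N\times[0,T]$ to a solution $u^M$ of \eqref{cp}. Its potential $W^M$ is the limit of $W_n$. By \eqref{key} and (ii),
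\begin{equation}\label{upper}
W^M\le tV\quad\mbox{in }B_{r_0M}\times(0,T).
\end{equation}

\smallskip
\noindent\textbf{Step 2}: a lower bound for $W^M$. Fix $t>0$ and $C_3\ge\max(K,\max g)$, with $K$ as in the proof of Lemma \ref{lem-S}. In $\Gamma\cap\{1<r<n\}$ the function
\[
E=G-W_n(\cdot,t)-2C_Mt^{-1/2}h-C_3r^\nu\chi
\]
satisfies
\[
\Delta E=U-u_0+u_n+C_3r^{\nu-2}\ge0 .
\]
On the boundary of this set $E\le0$. Indeed $G=0$ on $\partial\Gamma$, $G\le C_3\chi$ where $r=1$, and $W_n=\widetilde S\ge G-2C_Mt^{-1/2}h$ where $r=n$, by (iv). Hence $E\le0$ throughout. Letting $n\to\infty$,
\begin{equation}\label{lower}
W^M\ge r^\kappa g-2C_Mt^{-1/2}r^\gamma\varphi-C_3r^\nu\chi\quad\mbox{in }(\Gamma\cap\{r>1\})\times(0,T).
\end{equation}

\smallskip
\noindent\textbf{Step 3}: conclusion. Since $\nu<\gamma<\kappa$ and $V$ grows only logarithmically, by \eqref{lower} there is a point $x_M$ on the axis of $\Gamma$ with
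\[
W^M(x_M,T/2)>\tfrac T2V(x_M).
\]
Choose $M_0\le M_1<M_2<\cdots$ with $r_0M_{j+1}>|x_{M_j}|$. For $i<j$, \eqref{upper} gives
\[
W^{M_j}(x_{M_i},T/2)\le\tfrac T2V(x_{M_i})<W^{M_i}(x_{M_i},T/2).
\]
Hence the solutions $u^{M_j}$, $j\ge1$, are pairwise distinct.
\end{proof}

\end{document}
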